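\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\fett}[1]{\boldsymbol{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-perturbative relativistic displacement field and a sharp bound for its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic Lagrangian displacement field leads from synchronous/comoving coordinates to
a Eulerian frame, in which the spatial metric $G_{ij}$ has only a trace part and a transverse
traceless part. So far it has been constructed by low-order perturbation theory. We construct it
without any expansion, symmetry or truncation of the tensor sector. On a periodic domain we prove
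that, up to translations, there is at most one Eulerian frame in which all eigenvalues of
$G_{ij}-\delta_{ij}$ are smaller than $3/5$ in modulus. Along a regular Lagrangian solution, this
frame persists until the bound is reached. The displacement, the density contrast and the spatial
curvature may all be large. The constant $3/5$ is optimal: just above it there are dust
space-times with two different displacement fields. We also prove existence for every
sufficiently weak gravitational field. For a $\Lambda$CDM Universe with arbitrary local
non-Gaussianity we give a recursion for the displacement to all orders, including frame dragging
and induced gravitational waves. For band-limited potentials, its time series converges at each
perturbative order for all cosmic times. Its leading term in gradients is summed to all orders in
the primordial potential.
\end{abstract}

\maketitle

\section{Introduction}

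In the Newtonian theory of structure formation, the motion of cold dark matter is encoded in the
displacement $\fett F$ which takes a fluid element from its label $\fett q$ to its position
$\fett x=\fett q+\fett F$ \cite{Bernardeau}. This field has a meaning outside perturbation theory,
because Euclidean space is given in advance. It can also be computed to any order from recursion
relations \cite{ZF,RVF}.

In General Relativity (GR), the Eulerian coordinates must themselves be constructed from the
metric. Building on Refs.~\cite{Rampf13,Bruni}, Rampf and Wiegand \cite{RW} defined the
displacement by writing the synchronous/comoving 3-metric as
\begin{equation}\label{decomp}
 \gamma_{ab}=G_{ij}\,(\delta^i_a+F^i{}_{|a})(\delta^j_b+F^j{}_{|b}),\qquad
 G_{ij}=(1-2B)\delta_{ij}+\chi_{ij},\qquad \chi_{ii}=0,\quad \chi_{ij,j}=0 .
\end{equation}
They solved Eq.~(\ref{decomp}) to second order for $\Lambda$CDM with local non-Gaussianity. They
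also showed that any solution of (\ref{decomp}) fixes the whole Eulerian line element
non-perturbatively. Their argument takes the solution as given. It leaves open whether $\fett F$
exists beyond perturbation theory, and whether it is unique.

Later work completed the second-order solution in several gauges \cite{VR} and treated its
decaying modes \cite{CHRM}. The density and velocity are known to third order when vector and
tensor modes are dropped \cite{YG}. There are also exact non-linear field equations, without
\cite{HN} and with \cite{Gong} tensor modes, in which the form (\ref{decomp}) of $G_{ij}$ is
imposed as a gauge choice. The coframe approach \cite{Buchert} dispenses with Eulerian
coordinates altogether. The condition on $G_{ij}$ is the spatial part of the Poisson gauge, of
the total matter gauge, and of the transverse traceless gauge of Arnowitt, Deser and Misner (ADM)
\cite{ADM}. Its linearisation about flat space is solved by York's decomposition \cite{York}, so
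the implicit function theorem gives local solvability in an unspecified neighbourhood. Non-linear
gauge conditions can however have several solutions, the Gribov copies \cite{Gribov}; see
Ref.~\cite{AL} for a discussion in another gauge of GR. We know of no earlier result which
locates the onset of this ambiguity for Eq.~(\ref{decomp}).

Here we determine it exactly. We read Eq.~(\ref{decomp}) as the equilibrium condition of a
fictitious elastic body. In elasticity, uniqueness for sufficiently small strain is a theorem of
John \cite{John,Spector}, and the buckling of layered media was studied by Biot \cite{Biot}. For
the particular stress which arises here, we prove an inequality that gives uniqueness all the way
up to the buckling threshold.

Section~\ref{sec:lag} sets up the Lagrangian frame. In section~\ref{sec:disp} we derive an exact
equation for the displacement and establish uniqueness, existence and the optimality of our
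bound. Section~\ref{sec:lcdm} treats $\Lambda$CDM, and section~\ref{sec:concl} contains our
conclusions. The longer proofs are in three appendices.

The main results can be stated at once. The displacement is unique, and can be continued in time,
within the class
\begin{equation}\label{adm}
 \|G-\delta\|=\|-2B\delta+\chi\|<\frac35 ,
\end{equation}
and uniqueness fails if $3/5$ is replaced by any larger number. For a primordial potential $\Phi$
and linear growth function $D$, the leading term in gradients is, to all orders in $\Phi$,
\begin{equation}\label{lead}
 \fett F= D\left[\frac32\,\e^{-10\Phi/3}\,\nabla\Phi+\fett\eta\right]+\dots,\qquad
 \partial_b\!\left[2\,\e^{10\Phi/3}\sigma_{ab}(\fett\eta)\right]
 =5\,\partial_b(\Phi_{|a}\Phi_{|b})^{\rm TF}.
\end{equation}
All further terms follow from the recursions (\ref{recg}) and (\ref{recF}).

Notation: indices $a,b,\dots$ and a slash refer to $\fett q$, while $i,j,\dots$ and a comma refer
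to $\fett x$. Repeated tensor indices are summed, and the speed of light is one. For matrices,
TF is the trace-free part, $X\!:\!Y=\tr X^{\rm T}Y$, $|X|^2=X\!:\!X$, and
$\cof X=(\det X)X^{-\rm T}$. The symbol $\|X\|$ is the supremum over space of the operator norm.
We write $\sigma_{ab}(\fett u)=(u_{(a|b)})^{\rm TF}$. Fields are smooth and $2\pi$-periodic in
each spatial coordinate unless stated otherwise. A constant trace-free tensor counts as
transverse traceless.

\section{Lagrangian frame: equations and series solution}\label{sec:lag}

For irrotational dust we use the line element
\begin{equation}
 \dd s^2=a^2(\tau)\left[-\dd\tau^2+\gamma_{ab}(\tau,\fett q)\,\dd q^a\dd q^b\right],
\end{equation}
where $a$ is the scale factor of flat $\Lambda$CDM and $\dd t=a\,\dd\tau$. Let a prime denote
$\partial_\tau$, and put ${\cal H}=a'/a$ and $\vartheta=\frac12\gamma^{-1}\gamma'$. Let
$P_{ab}={\cal R}_{ab}-\frac14{\cal R}\gamma_{ab}$, where ${\cal R}_{ab}$ is the Ricci tensor of
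$\gamma$. The space-space Einstein equations are \cite{MMB}
\begin{equation}\label{evol}
 \vartheta'+2{\cal H}\vartheta+{\cal Q}(\vartheta)+\gamma^{-1}P=0,\qquad
 {\cal Q}(\vartheta)=(\tr\vartheta)\,\vartheta
 +\tfrac14\left[\tr(\vartheta^2)-(\tr\vartheta)^2\right]\delta .
\end{equation}
The Hamiltonian constraint defines the density. By the Bianchi identity, Eq.~(\ref{evol}) makes
$a^2\sqrt{\det\gamma}\,(\operatorname{div}_\gamma\vartheta-\nabla\tr\vartheta)$ independent of
time. The momentum constraint therefore holds for every solution which is regular at $\tau=0$.

We take the growing mode with the non-linear seed used in Ref.~\cite{RW},
\begin{equation}\label{seed}
 \gamma_{ab}(0,\fett q)=\e^{10\Phi/3}\delta_{ab},\qquad
 \Phi=\varphi+f_{\rm NL}\varphi^2+g_{\rm NL}\varphi^3+\dots
\end{equation}
Write $\gamma=\sum_{n\ge0}\gamma_n\tau^{2n}$, $\vartheta=\sum_{n\ge1}\vartheta_n\tau^{2n-1}$ and
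$\tau{\cal H}=2+\sum_{m\ge1}{\cal H}_m\tau^{2m}$. Let $[\,\cdot\,]_n$ denote the coefficient of
$\tau^{2n}$. Equation~(\ref{evol}) and $\gamma'=2\gamma\vartheta$ give
\begin{equation}\label{recg}
 (2n+3)\,\vartheta_n=-2\sum_{m=1}^{n-1}{\cal H}_m\vartheta_{n-m}
 -\left[{\cal Q}(\vartheta)+\gamma^{-1}P\right]_{n-1},\qquad
 n\,\gamma_n=\sum_{m=1}^{n}\gamma_{n-m}\vartheta_m .
\end{equation}
This is the familiar long-wavelength iteration \cite{Comer}, ordered in powers of $\tau^2$. We
return to it in section~\ref{sec:lcdm}. The next section applies to any Riemannian metric
$\gamma$, however it was obtained.

\section{Non-perturbative displacement field}\label{sec:disp}

\subsection{Exact displacement equation}

Let $\fett F$ be periodic, with Jacobian $J=\delta+\nabla\fett F$ and $\det J>0$. The map
$\fett q\mapsto\fett q+\fett F$ is then a covering of the torus of degree one, and hence a
diffeomorphism. Define
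\begin{equation}
 G=J^{-\rm T}\gamma J^{-1},\qquad \chi=G^{\rm TF},\qquad 1-2B=\tfrac13\tr G .
\end{equation}
The only remaining condition in (\ref{decomp}) is $\chi_{ij,j}=0$. By the Piola identity
$\partial_a(\cof J)_{ja}=0$, it is equivalent to
\begin{equation}\label{exact}
 \partial_a\left[(J^{-\rm T}\gamma J^{-1})^{\rm TF}\cof J\right]_{ia}=0 .
\end{equation}
Every field in this equation is evaluated at $\fett q$, so no argument has to be expanded about
$\fett x=\fett q$. We call a solution a \emph{displacement field}, and we call it
\emph{admissible} if (\ref{adm}) holds.

Admissibility places no bound on $\fett F$, on $J$, or on any derivative of $G$. For example, let
$J$ be the Jacobian of any Newtonian flow before shell-crossing, and let $\gamma=J^{\rm T}J$. Then
the Newtonian displacement solves (\ref{exact}) with $G=\delta$.

We now refer the Jacobian to an orthonormal frame of $\gamma$, and introduce a stress tensor:
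\begin{equation}\label{stress}
 E=J\gamma^{-1/2},\qquad G=(EE^{\rm T})^{-1},\qquad
 T(E)=\left(\tfrac25\,\delta-\chi\right)\cof E .
\end{equation}
Transversality of $\chi$ means that $\int(\frac25\delta_{ij}-\chi_{ij})\,v_{i,j}\,\dd^3x=0$ for
every periodic $\fett v$. Put $\nabla_\gamma\fett v=(\nabla\fett v)\gamma^{-1/2}$ and
$\dd V=\sqrt{\det\gamma}\,\dd^3q$. Then
$\partial\fett v/\partial\fett x=(\nabla_\gamma\fett v)E^{-1}$ and $\dd^3x=\det E\,\dd V$, so
Eq.~(\ref{exact}) is equivalent to
\begin{equation}\label{weak}
 \int T(E):\nabla_\gamma\fett v\;\dd V=0\qquad\text{for all periodic }\fett v .
\end{equation}
The constant pressure $2/5$ does not affect this equation. We have added it because it makes the
stress monotone.

\begin{lemma}\label{lem:mono}
For every $\kappa<3/5$ there is $c>0$ with the following property. If $E$ and $\tilde E$ have
positive determinant, and the eigenvalues of $G$ and $\tilde G$ lie in $[1-\kappa,1+\kappa]$, then
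\begin{equation}\label{mono}
 \big[T(E)-T(\tilde E)\big]:(E-\tilde E)\ \ge\ c\,|E-\tilde E|^2 .
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:mono}. The matrices in the lemma do not form a convex set, and
$E$ and $\tilde E$ may differ by an arbitrarily large rotation. Letting $\tilde E\to E$, we
obtain $\dd T(E)[X]:X\ge c|X|^2$. Thus Eq.~(\ref{weak}) is a strongly elliptic system throughout
the admissible class.

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Two admissible displacement fields of the same metric $\gamma$ differ by a constant vector.
\end{theorem}

\emph{Proof.} Subtract Eq.~(\ref{weak}) for $\tilde{\fett F}$ from that for $\fett F$, and choose
$\fett v=\fett F-\tilde{\fett F}$. Since $\nabla_\gamma\fett v=E-\tilde E$,
Lemma~\ref{lem:mono} gives $c\int|E-\tilde E|^2\dd V\le0$. \hfill$\square$

From now on we fix the constant by giving $\fett F$ zero mean. The same argument bounds the error
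of an approximate displacement $\tilde{\fett F}$, such as a truncated perturbative one. Suppose
that $\det\tilde J>0$ and that $G$ and $\tilde G$ are both within $\kappa<3/5$ of $\delta$. With
$\fett v=\fett F-\tilde{\fett F}$ we find
$c\int|E-\tilde E|^2\dd V\le\int\tilde\chi:(\partial\fett v/\partial\tilde{\fett x})\,\dd^3\tilde x$.
The transverse traceless part $\tilde\chi^{\rm TT}$ does not contribute to the right side, so
\begin{equation}\label{error}
 \int|E-\tilde E|^2\,\dd V\ \le\ c_\kappa\int|\tilde\chi-\tilde\chi^{\rm TT}|^2\,\dd^3\tilde x ,
\end{equation}
where $c_\kappa$ depends only on $\kappa$. The right side involves only the approximation.

Theorem~\ref{thm:unique} also holds on $\mathbb R^3$, provided that $\gamma$ is uniformly
equivalent to $\delta$ and $\nabla(\fett F-\tilde{\fett F})$ is square integrable. Such a gradient
is an $L^2$ limit of gradients of compactly supported fields, so it is again allowed in the
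subtracted equation.

\subsection{Existence}

\begin{theorem}\label{thm:exist}
(a) Let $\gamma(s)$, $0\le s\le1$, be a smooth family of metrics, and let $\gamma(0)$ have an
admissible displacement field. Then either every $\gamma(s)$ has one, or there is $s_*\in(0,1]$
such that $\gamma(s)$ has one for $s<s_*$ and $\|G-\delta\|\to3/5$ as $s\to s_*$. The field is
smooth in $(s,\fett q)$. It is analytic in $s$ if $\gamma$ is analytic in $s$ with values in a
H\"older space $C^{1,\alpha}$.

(b) There are universal constants $c_0,c_1>0$ with the following property. Let
$\fett y=\fett q+\fett\Psi(\fett q)$ be a diffeomorphism, with $\fett\Psi$ periodic and of any
size. Suppose that in the coordinates $\fett y$ the metric $\gamma$ has components $\delta+h$, with
\begin{equation}\label{weakfield}
 \|h\|\le\epsilon,\qquad \|\partial h/\partial y^a\|\le\epsilon/\ell,\qquad
 \epsilon\ln(1/\ell)\le c_0
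\end{equation}
for some $0<\ell\le1/10$. Then $\gamma$ has an admissible displacement field, and
$\|\partial\fett x/\partial\fett y-\delta\|\le c_1\,\epsilon\ln(1/\ell)$.
\end{theorem}

In (a), the parameter $s$ can be the time or the amplitude of the perturbations. In (b),
$\fett\Psi$ can be a Newtonian displacement close to shell-crossing, and the smallest scale $\ell$
of the gravitational field enters only through its logarithm.

\emph{Proof of (a).} The left side of (\ref{exact}) is an analytic map of
$(\gamma,\fett F)\in C^{1,\alpha}\times C^{2,\alpha}$ into the $C^\alpha$ fields of zero mean. At
an admissible solution its derivative in $\fett F$ is coercive, by Lemma~\ref{lem:mono}. The
Lax--Milgram theorem and Schauder estimates show that this derivative is an isomorphism on fields
of zero mean. The implicit function theorem then gives a local branch of solutions, which has the
stated regularity by elliptic bootstrapping. Local branches agree where they overlap, by
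Theorem~\ref{thm:unique}.

Suppose that the branch exists for $s<s_*$, and that $\|G-\delta\|\le\kappa<3/5$ along some
sequence $s_n\to s_*$. Lemma~\ref{lem:compact} of Appendix~\ref{app:exist} provides an admissible
solution at $s_*$. The branch therefore reaches $s_*$, and extends beyond it if $s_*<1$. This
proves the alternative. \hfill$\square$

Part (b) is also proved in Appendix~\ref{app:exist}. Once $\fett F$ is known as a smooth function
of time, the Eulerian line element of Ref.~\cite{RW},
\begin{equation}
 \dd s^2=-\dd t^2+a^2G_{ij}\,(\dd x^i-\dot F^i\dd t)(\dd x^j-\dot F^j\dd t),\qquad
 \dot{\fett F}=\partial_t\fett F|_{\fett q},
\end{equation}
is an exact representation of the space-time.

\subsection{Gribov copies beyond the bound}

\begin{theorem}\label{thm:sharp}
For every $\kappa>3/5$ there is an analytic periodic metric with two displacement fields whose
difference is not constant, and which both satisfy $\|G-\delta\|<\kappa$. This metric occurs on a
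comoving slice of an exact solution for irrotational dust with positive density and any given
$\Lambda$.
\end{theorem}

The metrics are layered,
\begin{equation}\label{layer}
 \gamma=\tfrac25\,\diag\big(p(Nq_3),\ 5-p(Nq_3),\ \nu\big),\qquad 1\le p\le4,
\end{equation}
with $N$ an integer and $\nu$ a constant. Here $\chi$ is diagonal, depends only on $q_3$, and has
constant $\chi_{33}$. Hence $\fett F=0$ is a displacement field. In Appendix~\ref{app:sharp} we
prove that a second one, in which the layers are corrugated, branches off near
\begin{equation}\label{nustar}
 \nu_*=\av p-\av{1/p}^{-1},
\end{equation}
where the brackets denote the mean over a period. If $p=4$ on two thirds of the period and $p=1$
on the rest, then $\nu_*=3-2=1$. The eigenvalues of (\ref{layer}) are then $2/5$ and $8/5$, which
is exactly the boundary of the class (\ref{adm}).

\section{All-order results for $\Lambda$CDM with primordial non-Gaussianity}\label{sec:lcdm}

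For the seed (\ref{seed}), $\fett F=0$ solves Eq.~(\ref{exact}) at $\tau=0$. A constant factor in
$\gamma$ does not affect that equation and can be absorbed into $a$. With a suitable factor, this
solution is admissible whenever
\begin{equation}
 \max\Phi-\min\Phi<\tfrac35\ln2\approx0.416 .
\end{equation}
Theorems~\ref{thm:unique} and~\ref{thm:exist} then apply to every exact solution with this seed
which is smooth in $\tau^2$. Its displacement field exists from the big bang onwards, until either
the Lagrangian metric ceases to be regular or $\|G-\delta\|$ reaches $3/5$. We now compute it.

\subsection{Recursion relation}

Insert $\fett F=\sum_{n\ge1}\fett F_n\tau^{2n}$ into (\ref{exact}). At $\tau=0$ we have $\chi=0$
and $J=\delta$. Hence $\fett F_n$ enters $[\chi\cof J]_n$ only through the term
$-2\e^{10\Phi/3}\sigma(\fett F_n)$, and
\begin{equation}\label{recF}
 \partial_b\left[2\,\e^{10\Phi/3}\sigma_{ab}(\fett F_n)\right]
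 =\partial_b\left[\Big((J_<^{-\rm T}\gamma J_<^{-1})^{\rm TF}\cof J_<\Big)_{ab}\right]_n,\qquad
 J_<=\delta+\sum_{m<n}\tau^{2m}\nabla\fett F_m .
\end{equation}
For periodic fields we have
$\int2|\sigma(\fett u)|^2=\int[\,|\nabla\fett u|^2+\frac13(\nabla\!\cdot\!\fett u)^2]$. The
operator on the left of (\ref{recF}) is therefore coercive up to sign, and each $\fett F_n$ is
uniquely determined, whatever the amplitude of $\Phi$.

To expand in the amplitude instead, define
\begin{equation}
 {\cal K}[S]_a=\nabla^{-2}\left(\partial_bS_{ab}
 -\tfrac14\,\partial_a\nabla^{-2}\partial_b\partial_cS_{bc}\right).
\end{equation}
This is the solution $\fett u$ of $2\partial_b\sigma_{ab}(\fett u)=\partial_bS_{ab}$ with zero
mean. With $\gamma=\delta+h$, Eq.~(\ref{exact}) becomes
\begin{equation}\label{fixed}
 \fett F={\cal K}\big[h^{\rm TF}+{\cal N}(h,\nabla\fett F)\big],\qquad
 {\cal N}=\chi\cof J-h^{\rm TF}+2\sigma(\fett F).
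\end{equation}
The power series of ${\cal N}$ starts at second order. Thus (\ref{fixed}) gives the part
$\fett F^{(m)}$ of order $m$ in $\varphi$ explicitly in terms of the metric and of lower orders.
Truncated at $m=2$, it is the problem solved in Ref.~\cite{RW}.

\begin{theorem}\label{thm:series}
Let $\varphi$ have finitely many Fourier modes, and let $\tau_\infty\le\infty$ be the conformal
time at which $a\to\infty$. For every $m$, the series for $\fett F^{(m)}$ generated by
(\ref{recg}) and (\ref{recF}) converges for $|\tau|<\tau_\infty$. Its sum is the complete
growing-mode displacement of order $m$.
\end{theorem}

\emph{Proof.} We first show that $\tau{\cal H}$ is holomorphic for $|\tau|<\tau_\infty$. For
$\Lambda=0$ it equals $2$. For $\Lambda>0$, the function $w=1/a$ obeys
$w'^2=H_0^2(\Omega_{\rm m}w^3+\Omega_\Lambda)$. It is therefore a multiple of a Weierstrass
function with $g_2=0$. Its poles form an equilateral triangular lattice, and its zeros are the
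centres of the triangles. The real axis is a symmetry axis of the lattice and contains a zero, so
it runs along an altitude. The first positive zero $\tau_\infty$ is thus one of the centres
nearest to the origin. Hence $w$ has no zero or pole in $0<|\tau|<\tau_\infty$, as required.

At order $m$, only finitely many Fourier modes of $(\gamma,\vartheta)$ occur. By (\ref{evol}) they
obey a linear system $\tau Y'=A(\tau)Y+b(\tau)$. The matrix $A$ is holomorphic in the disc, and so
is $b$, by induction on $m$. A formal power series solution of such a system converges in the whole
disc \cite[Ch.~4]{CL}. Its sum solves the Einstein equations at order $m$. Finally,
(\ref{fixed}) builds $\fett F^{(m)}$ from these sums by finitely many products and Fourier
multipliers. \hfill$\square$

No restriction to long wavelengths is made here. Rampf and Wiegand pointed out that a gradient
expansion of finite order misses the induced gravitational waves. The summed series contains them,
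together with their effect on the displacement at higher orders. For instance, for $\Lambda=0$ the
solution of $\pi''+4\pi'/\tau+k^2\pi=1$ which vanishes at $\tau=0$ is
$k^{-2}[1-3j_1(k\tau)/(k\tau)]$. It oscillates, and it is an entire function of $\tau^2$.

\subsection{Leading gradient term to all orders in the potential}

Let $D''+2{\cal H}D'=10/9$, with $D\simeq\tau^2/9$ at early times; this is the normalisation of
Ref.~\cite{RW}. Up to two gradients, Eq.~(\ref{evol}) has the solution
$\gamma=\gamma_0-\frac95DP[\gamma_0]$, that is,
\begin{equation}
 \gamma_{ab}=\e^{10\Phi/3}\delta_{ab}+3D\left(\Phi_{|ab}-\tfrac53\Phi_{|a}\Phi_{|b}
 +\tfrac56\delta_{ab}\Phi_{|c}\Phi_{|c}\right).
\end{equation}
Put $\fett F=D\fett\xi$ with $\fett\xi=\frac32\e^{-10\Phi/3}\nabla\Phi+\fett\eta$. To the same
order in gradients we obtain
\begin{equation}
 \chi_{ab}=D\left[5(\Phi_{|a}\Phi_{|b})^{\rm TF}-2\,\e^{10\Phi/3}\sigma_{ab}(\fett\eta)\right],
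\end{equation}
and Eq.~(\ref{exact}) reduces to (\ref{lead}). Its solution is
\begin{equation}\label{neumann}
 \fett\eta=\sum_{j\ge0}\fett\eta_j,\qquad
 \fett\eta_0=5\,{\cal K}\big[(\Phi_{|a}\Phi_{|b})^{\rm TF}\big],\qquad
 \fett\eta_{j+1}={\cal K}\big[2(1-\e^{10\Phi/3})\,\sigma(\fett\eta_j)\big].
\end{equation}
The map $S\mapsto2\sigma({\cal K}[S])$ is an orthogonal projection in $L^2$. For an admissible
seed, the series (\ref{neumann}) therefore converges geometrically in $H^1$, with ratio
$\max|1-\e^{10\Phi/3}|<3/5$.

To display the first three orders in $\varphi$, let
$\fett V={\cal K}[(\varphi_{|a}\varphi_{|b})^{\rm TF}]$. Its longitudinal and transverse parts are
$\fett V=\nabla C+\fett R$, with
\begin{equation}
 C=\tfrac32\nabla^{-2}\nabla^{-2}\mu_2+\tfrac12\nabla^{-2}(\varphi_{|a}\varphi_{|a}),\qquad
 R_a=\nabla^{-2}\left(\varphi_{|a}\nabla^2\varphi-\varphi_{|ab}\varphi_{|b}
 -2\partial_a\nabla^{-2}\mu_2\right),
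\end{equation}
where $2\mu_2=(\nabla^2\varphi)^2-\varphi_{|ab}\varphi_{|ab}$. Then
\begin{align}
 \fett\xi={}&\tfrac32\nabla\varphi+\tfrac32\left(f_{\rm NL}-\tfrac53\right)\nabla\varphi^2
 +5\,(\nabla C+\fett R)\nonumber\\
 &+\tfrac32\left(g_{\rm NL}-\tfrac{10}3f_{\rm NL}+\tfrac{50}{27}\right)\nabla\varphi^3
 +{\cal K}\left[20f_{\rm NL}\,\varphi\,(\varphi_{|a}\varphi_{|b})^{\rm TF}
 -\tfrac{100}3\,\varphi\,\sigma_{ab}(\fett V)\right]+O(\varphi^4).
\end{align}
The first line agrees with all the terms proportional to $D$ in the $\Lambda$CDM displacement of
Ref.~\cite{RW}. The second line continues them to third order. At this order $f_{\rm NL}$ also
appears in the source of the transverse, frame-dragging part, whereas $g_{\rm NL}$ contributes a
pure gradient.

\section{Conclusions}\label{sec:concl}

We have constructed the relativistic Lagrangian displacement field beyond perturbation theory. It
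is unique among frames with $\|G-\delta\|<3/5$, it persists until that bound is reached, and it
exists for all weak fields in the sense of (\ref{weakfield}). In this range the scalar $B$ and the
tensor $\chi_{ij}$ are unambiguous non-linear quantities. The constant $3/5$ cannot be increased.
For $\Lambda$CDM, the second-order displacement of Ref.~\cite{RW} extends to every order and to
arbitrary local non-Gaussianity.

Theorems~\ref{thm:unique} and~\ref{thm:exist} do not use the field equations. They therefore also
fix the spatial coordinates of the Poisson and ADM gauges for any matter content, once the time
slices are given.

We have taken the exact Lagrangian metric as an input, and have not studied its lifespan.
Theorem~\ref{thm:series} concerns each perturbative order separately. The sum over orders
converges for small amplitudes whenever $\gamma$ is analytic in the amplitude, by
Theorem~\ref{thm:exist}. We leave open whether every strongly distorted metric has a displacement
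field, and whether copies arise dynamically from the seed (\ref{seed}).

\appendix

\section{Monotonicity of the stress}\label{app:mono}

We prove Lemma~\ref{lem:mono}. No summation convention is used in this appendix. After
multiplying $E$ and $T$ by positive constants, we may assume that $T=(\delta-\chi)\cof E$ and that
the eigenvalues $g_i$ of $G$ lie in a compact subinterval of $(1,4)$. The singular values
$w_i=g_i^{-1/2}$ of $E$ then lie in a compact interval $I\subset(\frac12,1)$. For
$E=\diag(w)$ we have $T=\diag(t)$, where
\begin{equation}
 t_i=\frac{s_iW}{w_i},\qquad s_i=1-g_i+\tfrac13(g_1+g_2+g_3),\qquad W=w_1w_2w_3 .
\end{equation}

\subsection{Reduction to diagonal matrices}

Write $E=O_1\diag(w)O_2$ and $\tilde E=\tilde O_1\diag(\tilde w)\tilde O_2$, with four proper
rotations. Then $T(E)=O_1\diag(t)O_2$, and likewise for $\tilde E$. Put
$R=O_1^{\rm T}\tilde O_1$, $S=O_2\tilde O_2^{\rm T}$, $r=t-cw$ and
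$\tilde r=\tilde t-c\tilde w$. The left side of (\ref{mono}) minus its right side equals
\begin{equation}\label{affine}
 w\cdot r+\tilde w\cdot\tilde r-\sum_{i,j}M_{ij}\,(w_i\tilde r_j+r_i\tilde w_j),\qquad
 M_{ij}=R_{ij}S_{ij}.
\end{equation}
We claim that $M$ is a convex combination of signed permutation matrices with an even number of
minus signs. The argument is a variant of Horn's description of the diagonals of rotation
matrices \cite{Horn}.

Let $u$ and $v$ run over the four vectors in $\{\pm1\}^3$ whose entries have product $1$. They
are the vertices of a regular tetrahedron, with $\sum u=0$ and $\sum uu^{\rm T}=4\delta$. The
number $v^{\rm T}Mu=\tr[\diag(v)R\diag(u)S^{\rm T}]$ is the trace of a rotation, so it is at
least $-1$. Hence $Z_{vu}=\frac14(1+v^{\rm T}Mu)$ is a doubly stochastic $4\times4$ matrix, and
$M=\frac14\sum_{v,u}Z_{vu}\,vu^{\rm T}$. By Birkhoff's theorem, $Z$ is a convex combination of
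permutation matrices. A permutation $\pi$ contributes $\frac14\sum_u\pi(u)u^{\rm T}$ to $M$, and
this linear map sends each vertex $u$ to $\pi(u)$. The 24 linear maps which permute the vertices
are the 24 signed permutation matrices in question. This proves the claim.

Expression~(\ref{affine}) is affine in $M$, so it suffices to treat these 24 matrices. After
relabelling the $\tilde w_i$, we must show that
\begin{equation}\label{diagonal}
 \Sigma:=\sum_i(w_i-\varepsilon_i\tilde w_i)(t_i-\varepsilon_i\tilde t_i)\ \ge\
 c\sum_i(w_i-\varepsilon_i\tilde w_i)^2\qquad(w,\tilde w\in I^3)
\end{equation}
for the sign patterns $\varepsilon=(+,+,+)$ and $\varepsilon=(-,-,+)$.

\subsection{The pattern $(+,+,+)$}

The cube $I^3$ is convex and compact. It is therefore enough to show that
$\sum_i\dd w_i\,\dd t_i$ is positive definite at each of its points. Write
$\dd w_i/w_i=m+z_i$ with $\sum z_i=0$. Using $\dd g_i=-2g_i(m+z_i)$ and $\sum s_i=3$, we find
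\begin{align}
 \frac1W\sum_i\dd w_i\,\dd t_i&=2\sum_ig_iz_i(m+z_i)+\sum_is_i(m+z_i)(2m-z_i)\nonumber\\
 &=6m^2-|z|^2+\sum_ig_i\left(3z_i^2+mz_i-\tfrac13|z|^2\right).
\end{align}
This is affine in $g$. Up to permutations, its values at the corners of $[1,4]^3$ are
\begin{align*}
 g=(1,1,1):&\quad 6m^2+|z|^2, &
 g=(4,1,1):&\quad 6m^2+3mz_1+9z_1^2,\\
 g=(4,4,4):&\quad 6m^2+7|z|^2, &
 g=(1,4,4):&\quad 6m^2-3mz_1+8|z|^2-9z_1^2 .
\end{align*}
All four are non-negative; for the last we use $|z|^2\ge\frac32z_1^2$. The first is positive
definite. Every interior point of $[1,4]^3$ is a convex combination of the corners with positive
weight on $(1,1,1)$, so the form is positive definite there.

\subsection{The pattern $(-,-,+)$}

By compactness it suffices to show that $\Sigma>0$. By symmetry we may take
$w_3\le\tilde w_3$. We have
\begin{equation}
 \Sigma=A+\tilde A-(\tilde w_3-w_3)(t_3-\tilde t_3),\qquad
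 A=\sum_{i=1,2}(w_i+\tilde w_i)\,t_i,\qquad
 \tilde A=\sum_{i=1,2}(w_i+\tilde w_i)\,\tilde t_i .
\end{equation}
With $p_i=1+\tilde w_i/w_i\in(\frac32,3)$, the definition of $s_i$ gives
\begin{equation}
 \frac{3A}{W}=(p_1+p_2)(g_3-1)+(2p_1-p_2)(4-g_1)+(2p_2-p_1)(4-g_2).
\end{equation}
All three terms are positive. Thus $A>0$, and in the same way $\tilde A>0$.

Now keep only the first term. Put $u=\sqrt{w_1w_2}$ and $\tilde u=\sqrt{\tilde w_1\tilde w_2}$,
which lie in $(\frac12,1)$, and put $b=1/w_3\in(1,2)$. Then $W=u^2w_3$,
$p_1+p_2\ge2(u+\tilde u)/u$, and $w_3(g_3-1)=(1-w_3)(1+b)$. Since $u\ge\frac12$ and
$1-w_3\ge\tilde w_3-w_3$, we obtain
\begin{equation}\label{Abound}
 A\ \ge\ \tfrac13(u+\tilde u)(1+b)(\tilde w_3-w_3).
\end{equation}
Next, $t_3=u^2(1-\frac23g_3)+\frac13(w_1/w_2+w_2/w_1)$, and the last term lies between
$\frac23$ and $\frac56$. We use $\tilde g_3\le g_3=b^2$, $|u-\tilde u|\le\frac12$ and
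$u+\tilde u\ge1$ to get
\begin{equation}\label{tbound}
 t_3-\tilde t_3\ \le\ (u^2-\tilde u^2)\left(1-\tfrac23b^2\right)+\tfrac16
 \ \le\ \tfrac16(u+\tilde u)\left(|3-2b^2|+1\right)\ \le\ \tfrac13(u+\tilde u)(1+b).
\end{equation}
The last step holds because $|3-2b^2|\le1+2b$ for $1\le b\le2$. Equations~(\ref{Abound})
and~(\ref{tbound}) give $\Sigma\ge\tilde A>0$. This completes the proof of
Lemma~\ref{lem:mono}. \hfill$\square$

\section{Estimates for the existence theorem}\label{app:exist}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let a sequence of metrics converge in $C^\infty$ to a metric $\gamma$. Suppose that they have
displacement fields with $\|G-\delta\|\le\kappa<3/5$. Then a subsequence of these fields
converges in $C^\infty$ to an admissible displacement field of $\gamma$.
\end{lemma}

We use the decay lemma of Giusti and Miranda \cite{GM,Giaquinta}. Let $\osc(f,B_r)$ be the
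root-mean-square deviation of $f$ from its mean on a ball $B_r$. Consider a system
$\partial_a[A^{ab}(U)\partial_bU]=0$ whose coefficients are bounded, uniformly continuous and
uniformly positive definite as a quadratic form on gradients. Then there are $\epsilon_0>0$ and
$\theta\in(0,1)$ such that every $H^1$ solution with $\osc(U,B_r)<\epsilon_0$ satisfies
$\osc(U,B_{\theta r})\le\frac12\osc(U,B_r)$. By scaling, the constants do not depend on $r$.

\emph{Proof of Lemma~\ref{lem:compact}.} Denote the Eulerian maps by $\fett x_n$. Their Jacobians
and inverse Jacobians are bounded by hypothesis. If the second derivatives are bounded too,
Schauder estimates for the strongly elliptic system (\ref{weak}) bound all higher derivatives, and
the lemma follows.

Suppose instead that $M_n=\max|\nabla^2\fett x_n|\to\infty$ along a subsequence, where in this
proof $\nabla^2$ denotes the full Hessian. Let the maximum be attained at $\fett q_n$. The maps
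$\fett q\mapsto M_n[\fett x_n(\fett q_n+\fett q/M_n)-\fett x_n(\fett q_n)]$ solve (\ref{exact})
for rescaled metrics, a subsequence of which tends to a constant metric. Their Hessians have norm
at most one, with equality at the origin. By interior Schauder estimates, a further subsequence
converges locally in $C^2$. After a linear change of $\fett q$, the limit is a smooth non-affine
solution $\fett x(\fett q)$ on $\mathbb R^3$ with $\gamma=\delta$ and $\|G-\delta\|\le\kappa$.
Its Jacobian and inverse Jacobian are bounded, so it is a bi-Lipschitz diffeomorphism. We show that
no such solution exists.

Consider the inverse map $\fett q(\fett x)$, and put $\psi=\frac13\tr G$. Since
$G_{ij}=\fett q_{,i}\cdot\fett q_{,j}$, the condition $\chi_{ij,j}=0$ reads
\begin{equation}\label{tension}
 \Delta\fett q\cdot\fett q_{,i}=-\tfrac12\psi_{,i},
\end{equation}
where $\Delta$ is the Laplacian in $\fett x$. Subtract the divergence of (\ref{tension}) from the
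identity $\Delta\fett q_{,i}\cdot\fett q_{,i}+|\nabla^2\fett q|^2=\frac32\Delta\psi$. This gives
\begin{equation}
 2\Delta\psi=|\nabla^2\fett q|^2-|\Delta\fett q|^2 .
\end{equation}
Equation~(\ref{tension}) also gives
$|\Delta\fett q|^2=\frac14(G^{-1})_{ij}\psi_{,i}\psi_{,j}\le\frac58|\nabla\psi|^2$. Therefore
$\Delta\e^\psi\ge\frac12|\nabla^2\fett q|^2$.

The mean of $\e^\psi$ over the sphere of radius $r$ is bounded, and its derivative in $r$ is
$(4\pi r^2)^{-1}\int_{B_r}\Delta\e^\psi$. It follows that
$r^{-1}\int_{B_r}|\nabla^2\fett q|^2\dd^3x\to0$ along a sequence of radii tending to infinity.
By the bi-Lipschitz property, the same holds for $r^{-1}\int_{B_r}|\nabla E|^2\dd^3q$. The
Poincar\'e inequality then gives radii $r_n\to\infty$ with $\osc(E,B_{r_n})\to0$.

Differentiate $\partial_aT_{ia}(E)=0$ with respect to $q^c$, and use
$\partial_cE_{jb}=\partial_bE_{jc}$. The result is
\begin{equation}
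 \partial_a\left[\frac{\partial T_{ia}}{\partial E_{jb}}(E)\;\partial_bE_{jc}\right]=0 .
\end{equation}
By Lemma~\ref{lem:mono}, the coefficients are positive definite near the closure of the range of
$E$. Away from that compact set we interpolate them to the identity, so that the decay lemma
applies. For large $n$ it gives $\osc(E,B_{\theta^kr_n})\le\osc(E,B_{r_n})$ for all $k\ge0$. Any
fixed radius $r$ lies between two consecutive radii $\theta^kr_n$. Hence
$\osc(E,B_r)\le\theta^{-3/2}\osc(E,B_{r_n})\to0$. Thus $E$ is constant, which is a contradiction.
\hfill$\square$

\subsection{Weak fields}

We prove Theorem~\ref{thm:exist}(b). The condition $\chi_{ij,j}=0$ does not depend on the choice
of labels. We may therefore write $\fett x=\fett y+\fett u(\fett y)$ and solve
Eq.~(\ref{fixed}) for $\fett u$ in the coordinates $\fett y$. Put
$\alpha=1/\ln(1/\ell)<\frac12$, and define for periodic functions
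\begin{equation}
 [f]_\alpha=\sup_{B_r}r^{-\alpha}\osc(f,B_r),\qquad
 \|f\|_\alpha=\sup|f|+\alpha^{-1}[f]_\alpha .
\end{equation}
We have $\osc(fg)\le\sup|f|\osc(g)+\sup|g|\osc(f)$, so this is a Banach algebra norm on
$C^\alpha$. Below, $c$ denotes constants which do not depend on $\alpha$. By (\ref{weakfield}),
$\osc(h,B_r)\le c\,\epsilon\min(1,r/\ell)\le c\,\epsilon\,(r/\ell)^\alpha$. Since
$\ell^{-\alpha}=\e$, we get $\|h\|_\alpha\le c\,\epsilon/\alpha$.

For $\fett v={\cal K}[S]$ and $0<\theta<1$, Campanato's estimate for elliptic systems with
constant coefficients \cite[Ch.~III]{Giaquinta} states that
\begin{equation}
 \osc(\nabla\fett v,B_{\theta r})\le c\,\theta\,\osc(\nabla\fett v,B_r)
 +c\,\theta^{-3/2}\osc(S,B_r).
\end{equation}
Hence $[\nabla\fett v]_\alpha\le c\,\theta^{1/2}[\nabla\fett v]_\alpha+c\,\theta^{-2}[S]_\alpha$,
where the left side is finite by Schauder theory. Fixing $\theta$ small, we obtain
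$[\nabla\fett v]_\alpha\le c[S]_\alpha$. Since $\nabla\fett v$ has zero mean, comparing its
averages over dyadic balls gives
$\sup|\nabla\fett v|\le c\sum_{j\ge0}2^{-j\alpha}[\nabla\fett v]_\alpha\le c[S]_\alpha/\alpha$.
Thus $\nabla{\cal K}$ is bounded for $\|\cdot\|_\alpha$, uniformly in $\alpha$.

The function ${\cal N}$ is a convergent power series without terms of degree below two.
Consequently, $X\mapsto\nabla{\cal K}[h^{\rm TF}+{\cal N}(h,X)]$ is a contraction of a ball of
radius $c\,\epsilon/\alpha$, once $\epsilon/\alpha$ is below a universal constant. Its fixed point
is $\nabla\fett u$ for a $C^{1,\alpha}$ solution $\fett u$. For small $c_0$ this solution has
positive Jacobian and satisfies (\ref{adm}). It is then smooth by elliptic regularity.
\hfill$\square$

\section{Construction of the Gribov copies}\label{app:sharp}

We prove Theorem~\ref{thm:sharp}. The factor $2/5$ in (\ref{layer}) does not affect
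Eq.~(\ref{exact}), so we omit it until the end. Put $y=Nq_1$, $z=Nq_3$ and
$\fett F=\fett u(y,z)/N$, with $\fett u=(u_1,0,u_3)$. The second component of (\ref{exact}) then
holds identically. In this appendix a prime denotes $\partial_z$.

\subsection{Zero modes}

By the Piola identity, we may subtract from $\chi$ the unperturbed constant $\chi_{33}$ times
$\delta$. With $X=\nabla\fett u$, the variation of $G$ is $-X^{\rm T}\gamma-\gamma X$, and that of
$\cof J$ is $(\tr X)\delta-X^{\rm T}$. The linearised equation is therefore
$(L_\nu\fett u)_i=\partial_a\Pi_{ia}=0$, with
\begin{align}
 \Pi_{11}&=\tfrac43pX_{11}-\left(p-\tfrac13\nu\right)X_{33}, &
 \Pi_{13}&=p\,(X_{13}+X_{31}),\nonumber\\
 \Pi_{33}&=\tfrac43\nu X_{33}-\tfrac23pX_{11}, &
 \Pi_{31}&=pX_{13}+\nu X_{31}.
\end{align}
Up to terms of lower order,
$L_\nu\fett u=(\nabla^2+\frac13\nabla\operatorname{div})(\gamma\fett u)$. Thus $L_\nu$ is elliptic
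and has index zero.

Take $u_1=kU(z)\sin ky$ and $u_3=W(z)\cos ky$, with $k>0$. Write $\Pi_{13}=kS\sin ky$ and
$\Pi_{33}=k^2Y\cos ky$, and abbreviate $Z=(3Y+2pU)/(4\nu)$. Then $L_\nu\fett u=0$ is equivalent to
\begin{equation}\label{ode}
 U'=W+\frac Sp,\qquad Y'=-S-(p-\nu)W,\qquad W'=k^2Z,\qquad
 S'=k^2\left[\tfrac43pU-\left(p-\tfrac13\nu\right)Z\right].
\end{equation}
A solution is $2\pi$-periodic exactly when the four means
\begin{equation}\label{means}
 \av{W+S/p},\qquad \av{(p-\nu)W+S},\qquad \av Z,\qquad \av{\tfrac43pU-pZ}
\end{equation}
over $[0,2\pi]$ vanish. They are linear in the initial values $(W,S,Y,U)(0)$. Let
${\cal D}(k,\nu)$ be the determinant of this linear map. It is analytic for all real $k$ and all
$\nu>0$.

At $k=0$ the functions $W$ and $S$ are constant. If they vanish, then $U$ and $Y$ are constant as
well. The matrix is thus block triangular, and its two diagonal blocks give
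\begin{equation}\label{det}
 {\cal D}(0,\nu)=\av{1/p}\,(\nu-\nu_*)\;
 \frac{8\nu\av p-3\left(\av{p^2}-\av p^2\right)}{8\nu^2},
\end{equation}
with $\nu_*$ as in (\ref{nustar}). The step profile described there has $\av p=3$,
$\av{1/p}=\frac12$ and $\av{p^2}=11$. For it, $\nu_*=1$, and the numerator in (\ref{det}) equals
$18$ at $\nu=\nu_*$.

We choose for $p$ a Fej\'er mean of the step profile, of high order. It is a trigonometric
polynomial with values in $[1,4]$. Its $\nu_*$ is as close to $1$ as we wish, and is a simple zero
of ${\cal D}(0,\cdot)$. For small $k$ there is then a unique nearby zero $\nu(k)$ of
${\cal D}(k,\cdot)$. It is simple and depends analytically on $k$.

\subsection{Absence of resonances}

There is $K$ such that ${\cal D}(k,\nu)\ne0$ for $k\ge K$ and $\nu$ near $\nu_*$. Indeed, let
$\fett u$ be a zero mode of wave number $k$, and let $n_j$ be the root-mean-square norm of the
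$j$th derivatives of $\gamma\fett u$. Ellipticity gives $n_2\le c(n_1+n_0)$, with $c$ independent
of $k$. On the other hand $k^2n_0\le kn_1\le n_2$. This bounds $k$.

For an integer $n\ge2$, the analytic function $k\mapsto{\cal D}(nk,\nu(k))$ does not vanish
identically. If it did, we would have $\nu(nk)=\nu(k)$ for small $k$, and so $\nu(k)\equiv\nu_*$.
By analyticity ${\cal D}(k,\nu_*)$ would then vanish for all $k$, contrary to the preceding
paragraph.

On a compact interval of small positive $k$, only finitely many $n$ satisfy $nk<K$. Each of the
corresponding functions has finitely many zeros there. We can therefore pick a small rational $k$
such that, with $\nu_0=\nu(k)$, we have ${\cal D}(nk,\nu_0)\ne0$ for all $n\ge2$. We take $N$ to be
the denominator of $k$.

\subsection{Non-linear solutions}

Consider the $C^{2,\alpha}$ fields $\fett u$ of zero mean, with periods $2\pi/k$ in $y$ and $2\pi$
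in $z$, and with $u_1$ odd and $u_3$ even in $y$. The left side of (\ref{exact}) maps a
neighbourhood of zero smoothly into the $C^\alpha$ fields with the same properties. It vanishes at
$\fett u=0$ for every $\nu$.

The Crandall--Rabinowitz theorem \cite{CR} has the following hypotheses: $L_{\nu_0}$ has index
zero, its kernel is spanned by one vector $\fett u_0$, and $(\partial_\nu L)\fett u_0$ is not in
its range. It then yields a curve of solutions $\fett u=s\fett u_0+o(s)$, $\nu=\nu_0+o(1)$.

To find the kernel, expand in harmonics of $y$. The zeroth harmonic has $u_1=0$ and $u_3''=0$, so
it vanishes. The harmonics $n\ge2$ were excluded above. The first harmonic contributes exactly one
dimension, because $\nu_0$ is a simple zero of ${\cal D}(k,\cdot)$.

Suppose that $(\partial_\nu L)\fett u_0=-L_{\nu_0}\fett v$. We may take $\fett v$ in the first
harmonic. The periodic field $\fett u_0+(\nu-\nu_0)\fett v$ then solves (\ref{ode}) up to errors
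of order $(\nu-\nu_0)^2$. Its initial values stay away from zero, and they make the four means
(\ref{means}) of order $(\nu-\nu_0)^2$. This forces ${\cal D}(k,\nu)=O((\nu-\nu_0)^2)$, which
contradicts the simplicity of the zero.

The theorem therefore applies. For small $s\ne0$, the metric (\ref{layer}) has the two
$2\pi$-periodic displacement fields $\fett 0$ and $\fett u/N$, and the second is not constant.
Both Eulerian metrics are uniformly close to (\ref{layer}). The first two eigenvalues of
(\ref{layer}) lie in $[\frac25,\frac85]$, and the third is as close to $\frac25$ as we wish. So
both fields satisfy $\|G-\delta\|<\kappa$, for any prescribed $\kappa>3/5$.

Finally, give this slice the expansion tensor $H\delta^a_b$, with $H$ constant. The momentum
constraint holds. The Hamiltonian constraint gives $16\pi G_{\rm N}\rho={\cal R}+6H^2-2\Lambda$,
which is positive for large $H$. The data are analytic, so the Cauchy--Kovalevskaya theorem solves
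(\ref{evol}) for a short time. The momentum constraint is preserved, as noted in
section~\ref{sec:lag}. This gives the required dust space-time. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bernardeau} F.~Bernardeau, S.~Colombi, E.~Gazta\~naga and R.~Scoccimarro, Phys. Rep. {\bf 367}, 1 (2002).
\bibitem{ZF} V.~Zheligovsky and U.~Frisch, J. Fluid Mech. {\bf 749}, 404 (2014).
\bibitem{RVF} C.~Rampf, B.~Villone and U.~Frisch, Mon. Not. R. Astron. Soc. {\bf 452}, 1421 (2015).
\bibitem{Rampf13} C.~Rampf, arXiv:1307.1725.
\bibitem{Bruni} M.~Bruni, J.~C.~Hidalgo, N.~Meures and D.~Wands, arXiv:1307.1478.
\bibitem{RW} C.~Rampf and A.~Wiegand, \emph{Relativistic Lagrangian displacement field and tensor perturbations}, arXiv:1409.2688.
\bibitem{VR} E.~Villa and C.~Rampf, arXiv:1505.04782.
\bibitem{CHRM} A.~J.~Christopherson, J.~C.~Hidalgo, C.~Rampf and K.~A.~Malik, arXiv:1511.02220.
\bibitem{YG} J.~Yoo and J.-O.~Gong, arXiv:1602.06300.
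\bibitem{HN} J.~Hwang and H.~Noh, arXiv:1207.0264.
\bibitem{Gong} J.-O.~Gong, J.~Hwang, H.~Noh, D.~C.~L.~Wu and J.~Yoo, JCAP {\bf 10}, 027 (2017).
\bibitem{Buchert} T.~Buchert, I.~Delgado Gaspar and J.~J.~Ostrowski, arXiv:2209.13417.
\bibitem{ADM} R.~Arnowitt, S.~Deser and C.~W.~Misner, in \emph{Gravitation: An Introduction to Current Research}, ed. L.~Witten (Wiley, 1962).
\bibitem{York} J.~W.~York, J. Math. Phys. {\bf 14}, 456 (1973).
\bibitem{Gribov} V.~N.~Gribov, Nucl. Phys. B {\bf 139}, 1 (1978).
\bibitem{AL} D.~Alba and L.~Lusanna, arXiv:gr-qc/0604086.
\bibitem{John} F.~John, Commun. Pure Appl. Math. {\bf 25}, 617 (1972).
\bibitem{Spector} D.~Spector and S.~J.~Spector, arXiv:1804.06971.
\bibitem{Biot} M.~A.~Biot, \emph{Mechanics of Incremental Deformations} (Wiley, 1965).
\bibitem{MMB} S.~Matarrese, S.~Mollerach and M.~Bruni, Phys. Rev. D {\bf 58}, 043504 (1998).
\bibitem{Comer} G.~L.~Comer, N.~Deruelle, D.~Langlois and J.~Parry, Phys. Rev. D {\bf 49}, 2759 (1994).
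\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955).
\bibitem{Horn} A.~Horn, Amer. J. Math. {\bf 76}, 620 (1954).
\bibitem{GM} E.~Giusti and M.~Miranda, Arch. Ration. Mech. Anal. {\bf 31}, 173 (1968).
\bibitem{Giaquinta} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems} (Princeton University Press, 1983).
\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\end{thebibliography}

\end{document}
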